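\documentclass[11pt,letterpaper]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bool}{\{0,1\}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\OhT}{\widetilde{O}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tp}{^{\mathsf T}}

\title{Testing Determinantal Point Processes in Polynomial Time\\ using Conditional Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of testing whether a distribution on $\bool^n$ is a determinantal point process (DPP). With independent samples this requires $\Omega(2^{n/2})$ samples, and the known tester searches through exponentially many kernels.

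We determine when conditional samples allow a polynomial-time test. For the usual class of DPPs, those with a real symmetric kernel, we give a tester that runs in time $\mathrm{poly}(n,1/\epsilon)$ and conditions only on prefixes. It is built on a proper learner, which outputs in polynomial time a valid kernel whose DPP is $\epsilon$-close to the target in total variation distance. Neither algorithm assumes anything about the entries, the spectrum or the graph of the kernel. For complex Hermitian kernels the answer is the opposite: unless $\mathrm{NP}\subseteq\mathrm{BPP}$, there is no polynomial-time tester, even for constant $\epsilon$ and with conditioning on arbitrary subcubes.

The main tool is a linear system over $\mathbb{F}_2$ for the signs of all the intermediate entries in a Gaussian elimination. It need not determine the kernel, but each of its solutions describes an exact elimination of a nearby matrix.
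\end{abstract}

\section{Introduction}
\label{sec:intro}

\textsc{Determinantal Point Processes.} A determinantal point process (DPP) is a random subset of $[n]$ that contains each fixed set $S$ with probability $\det K_S$. Here the \emph{kernel} $K$ is a real symmetric matrix with eigenvalues in $[0,1]$, and $K_S$ is its principal submatrix on $S$. DPPs originate in the physics of fermions~\cite{Macchi}. They are a standard model of diversity in machine learning, because sampling, marginalizing and conditioning all take polynomial time once $K$ is known~\cite{KT}.

The inverse questions are less well understood. Given access to an unknown distribution, can we efficiently decide whether it is a DPP? If it is one, can we efficiently find a kernel that fits it?

\subsection*{Testing and Learning from Independent Samples}

Gatmiry, Aliakbarpour and Jegelka~\cite{GAJ} introduced the testing problem and showed that its sample complexity is $\widetilde\Theta(2^{n/2}/\epsilon^2)$. Their tester examines $2^{\Omega(n^2)}$ candidate kernels. For learning, polynomially many samples are enough if computation is free (see~\cite{Baraud}), but maximizing the likelihood of a data set is NP-hard~\cite{GJWX}.

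The computational obstacle is the signs of the entries of $K$. Their magnitudes can be read from the first two moments. Urschel, Brunel, Moitra and Rigollet~\cite{UBMR} recover the signs when every nonzero off-diagonal entry has magnitude at least $\alpha$ and the graph of $K$ has a cycle basis with cycles of length at most $\ell$. They use about $(C/\alpha)^{2\ell}$ samples, and they prove that an exponential dependence on $\ell$ is necessary for recovering $K$. An algorithm for all DPPs therefore has to decide which products of signs affect the distribution. It must also choose the remaining signs so that the eigenvalues stay in $[0,1]$.

\subsection*{Conditional Sampling}

Conditional sampling, introduced in~\cite{CFGM,CRS}, lets an algorithm restrict a distribution to a set of its choice before drawing a sample. For distributions on strings, Bhattacharyya and Chakraborty~\cite{BC} formalized \emph{subcube conditioning}, in which some coordinates are fixed and the rest are sampled. In the weaker \emph{prefix} model (see~\cite{AFL}) the fixed coordinates must be the first ones. Prefix queries make hidden Markov models learnable in polynomial time~\cite{KKMZ,LM}.

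For a random subset, a subcube query forces some items in and others out. A sampler that decides on the items one at a time answers a prefix query by being started from a given partial decision. Several DPP samplers work in this way~\cite{LGD,Poulson}.

\subsection{Our Results}

We show that prefix queries make both inverse questions tractable for all DPPs.

\begin{theorem}[Informal]
There is an algorithm that tests whether a distribution on $\bool^n$ is a DPP or is $\epsilon$-far from every DPP, in time $\mathrm{poly}(n,1/\epsilon)$, using prefix queries.
\end{theorem}

\begin{theorem}[Informal]
There is an algorithm that, given prefix queries to any DPP, outputs in time $\mathrm{poly}(n,1/\epsilon)$ a kernel whose DPP is within total variation distance $\epsilon$ of the target.
\end{theorem}

In physics and probability one also allows complex Hermitian kernels. We call the resulting distributions \emph{Hermitian DPPs}. The restriction to real kernels above turns out to be necessary.

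\begin{theorem}[Informal]
For every fixed $0<\epsilon<1$, testing whether a distribution is a Hermitian DPP is NP-hard under randomized reductions, even with subcube queries.
\end{theorem}

\subsubsection*{Comparison to Previous Results}

To our knowledge, no polynomial-time tester or proper learner for the whole class of DPPs was known in any sampling model. Table~\ref{tab} summarizes the earlier bounds. The contribution is the running time: a tester with polynomially many conditional samples and exponential time already follows by combining an inefficient learner with distance estimation~\cite{KMP}. We have not tried to optimize our exponents.

A related line of work reconstructs a matrix from its principal minors. With exact minors this takes polynomial time~\cite{RKT,ACG}. The known noise-tolerant versions~\cite{UBMR,BU} assume, among other things, a lower bound on the nonzero entries. Polynomially many samples give only inverse-polynomial precision, so these results do not apply to an arbitrary kernel.

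\begin{table}[h]
\centering
{\footnotesize
\begin{tabular}{|l|l|l|l|l|}
\hline
Problem & Access & Assumption on $K$ & Samples & Time\\
\hline\hline
Testing \cite{GAJ} & independent & none & $\widetilde\Theta(2^{n/2}/\epsilon^2)$ & $2^{\Omega(n^2)}$\\
Kernel recovery \cite{UBMR} & independent & parameters $\alpha,\ell$ & $(C/\alpha)^{2\ell}\,\mathrm{poly}(n,1/\epsilon)$ & $(C/\alpha)^{2\ell}\,\mathrm{poly}(n,1/\epsilon)$\\
\hline
Testing [this paper] & prefix & none & $\OhT(n^{17}/\epsilon^9)$ & $\mathrm{poly}(n,1/\epsilon)$\\
Proper learning [this paper] & prefix & none & $\OhT(n^{17}/\epsilon^9)$ & $\mathrm{poly}(n,1/\epsilon)$\\
Hermitian testing [this paper] & subcube & none & -- & NP-hard\\
\hline
\end{tabular}}
\caption{Testing and learning DPPs on $n$ items.}
\label{tab}
\end{table}

\subsubsection*{Overview of Our Technique}

Write the probability of a string $x$ as a product of conditional probabilities, one for each coordinate. For a DPP these factors are, up to sign, the pivots of a Gaussian elimination, and the intermediate matrices are the kernels of the conditional distributions~\cite{LGD,Poulson}. Prefix queries therefore reveal the \emph{magnitude} of every entry at every stage of the elimination.

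An elimination step relates three real numbers by an identity $y_1+y_2+y_3=0$. Among three such numbers, the largest in magnitude has the opposite sign to the other two. This is a linear condition over $\mathbb{F}_2$, and it can be dropped for a term that is too small to measure. Linear systems for the signs of $K$ appear in~\cite{UBMR}, with one equation for each cycle of a basis. Our system has unknowns for the intermediate entries as well, and it never requires measuring a product around a long cycle.

We do not compare a solution with the true kernel, from which it may be far. We use backward error analysis, as in numerical linear algebra~\cite{Higham}. The residuals of the elimination steps add up without being amplified, so every solution gives a matrix that, after a small perturbation, assigns nearly the right probability to $x$.

We impose the equations of two kinds of strings. Random strings ensure, by Occam's razor~\cite{BEHW}, that the solution is right on most of the distribution. Two further strings, which greedily prefer $1$ and $0$ respectively, give approximate Cholesky factorizations of the candidate kernel and of its complement. They turn the two spectral constraints into linear equations over $\mathbb{F}_2$.

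Over the complex numbers, three magnitudes determine a triangle only up to rotation and reflection. The choice of reflection can encode graph coloring, which gives the hardness result.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation and the model. Section~\ref{sec:signs} constructs the linear system and proves its main property. The learner is in Section~\ref{sec:learn} and the tester is in Section~\ref{sec:test}. Appendix~\ref{app:hard} proves the hardness result for Hermitian kernels.

\section{Notations and Preliminaries}
\label{sec:prelim}

We identify subsets of $[n]$ with strings $x\in\bool^n$ and write $x^{(t)}=(x_1,\dots,x_t)$. For a string $x$, let
\[
\sigma_i=2x_i-1,\qquad J_x=\diag(\sigma_1,\dots,\sigma_n),\qquad \bar I_x=\diag(1-x_1,\dots,1-x_n).
\]
The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $e_t$ is the $t$th unit vector. The notation $\OhT$ hides factors polylogarithmic in $n$, $1/\epsilon$ and $1/\delta$. Input parameters are rational.

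\medskip
\textsc{Total Variation Distance.} For distributions $\mu,\nu$ on $\bool^n$, with $(y)_+=\max(y,0)$,
\[
d(\mu,\nu)=\sum_x(\mu(x)-\nu(x))_+=\Exp_{x\sim\mu}\Big(1-\frac{\nu(x)}{\mu(x)}\Big)_+ .
\]
We call $\mu$ \emph{$\epsilon$-far} from a class if $d(\mu,\nu)\ge\epsilon$ for every $\nu$ in the class.

\medskip
\textsc{Regular Strings.} Let $X\sim\mu$ and $\mu(x)>0$. Put $p_t=\Pr[X_t=x_t\mid X^{(t-1)}=x^{(t-1)}]$, so that $\mu(x)=\prod_t p_t$. For $\rho\le 1/2$, call $x$ \emph{$\rho$-regular} if $p_t\ge\rho$ for all $t$. After any prefix, at most one value of the next bit has probability below $\rho$. Hence, for every $\mu$,
\begin{equation}\label{eq:regular}
\Pr_{x\sim\mu}[x\text{ is not $\rho$-regular}]\le n\rho .
\end{equation}

\medskip
\textsc{Determinantal Point Processes.} A \emph{kernel} is a real symmetric matrix $K$ with $0\preceq K\preceq I$. Its DPP $\mu_K$ is defined by $\Pr[X_i=1\text{ for all }i\in S]=\det K_S$. Hermitian kernels and their DPPs are defined in the same way, and they appear only in the appendix. For any matrix $A$, let
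\[
P_A(x)=\det\big(J_x(A-\bar I_x)\big)=2^{-n}\det\big(I+J_x(2A-I)\big).
\]
We use two standard facts, which hold for Hermitian kernels too~\cite{KT,Poulson}.
\begin{itemize}
\item[(F1)] $\mu_K(x)=P_K(x)$ for all $x$.
\item[(F2)] If $p=\Pr[X_1=b]>0$, then given $X_1=b$ the string $(X_2,\dots,X_n)$ is a DPP whose kernel has entries $K_{ij}-(2b-1)K_{i1}K_{1j}/p$.
\end{itemize}

\subsubsection*{The Conditional Sampling Model}

A \emph{subcube query}~\cite{BC} assigns values to some coordinates, and returns a fresh sample from $\mu$ conditioned on these values. It is a \emph{prefix query} if the assigned coordinates are $1,\dots,t$ for some $t\ge0$. Our algorithms query only prefixes of strings that the oracle has already returned, so its behavior on events of probability zero is irrelevant.

An \emph{$\epsilon$-tester} for a class accepts every member of the class, and rejects every distribution that is $\epsilon$-far from it, each with probability at least $2/3$.

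\section{Signs along a Gaussian Elimination}
\label{sec:signs}

In this section $\mu=\mu_K$ for a kernel $K$, and $x$ is a string with $\mu(x)>0$. For $0\le t<n$, let $K^t$ be the kernel given by (F2) for the coordinates $t+1,\dots,n$ conditioned on $X^{(t)}=x^{(t)}$. Thus $K^0=K$. Define symmetric $n\times n$ matrices $R^0,\dots,R^n$ and a lower triangular matrix $L$ by
\[
R^t_{ij}=\begin{cases}K^t_{ij}-(\bar I_x)_{ij}&\text{if } i,j>t,\\ 0&\text{otherwise,}\end{cases}
\qquad L_{tt}=\sqrt{p_t},\qquad L_{it}=\frac{\sigma_tK^{t-1}_{it}}{\sqrt{p_t}}\quad(i>t).
\]
Then $R^0=K-\bar I_x$ and $R^n=0$. For $i>t$ we have $R^t_{ii}=\sigma_i\Pr[X_i=x_i\mid X^{(t)}=x^{(t)}]$. Moreover,
\begin{equation}\label{eq:step}
R^{t-1}_{ij}-R^t_{ij}-\sigma_tL_{it}L_{jt}=0\qquad\text{for all } t,i,j\in[n].
\end{equation}
For $i,j>t$ this is (F2). For $\min(i,j)=t$ it is the definition of $L$, and otherwise all three terms vanish. The square of a kernel is at most the kernel in the semidefinite order, so $\sum_{i>t}(K^{t-1}_{it})^2\le K^{t-1}_{tt}(1-K^{t-1}_{tt})=p_t(1-p_t)$. This gives
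\begin{equation}\label{eq:column}
L_{it}^2\le 1-p_t\qquad(i>t).
\end{equation}

We next describe what can be measured. Fix $0<\eta<1$ and put $\xi=\eta^2/12$.

\begin{definition}
A \emph{table} for a prefix of length $t$ is a list of numbers in $[0,1]$, namely $a_i$ for $t<i\le n$ and $a_{ij}$ for $t<i<j\le n$. It is \emph{accurate} if these are within $\xi$ of the expectations of $X_i$ and $X_iX_j$ conditioned on the prefix.

A \emph{profile} consists of a string $x$ and a table $a^t$ for each of its prefixes $x^{(t)}$, $0\le t<n$. It is accurate if all its tables are. We call $a^0$ the \emph{root table}.
\end{definition}

From a profile we compute
\[
r^t_{ii}=|a^t_i-1+x_i|\quad(t<i),\qquad
r^t_{ij}=r^t_{ji}=\sqrt{|a^t_ia^t_j-a^t_{ij}|}\quad(t<i<j),
\]
set $r^t_{ij}=0$ when $\min(i,j)\le t\le n$, and let
\[
\ell_{it}=\sqrt{|r^{t-1}_{ii}-r^t_{ii}|}\qquad(1\le t\le i).
\]
Square roots are rounded down to multiples of $\eta/2$. All these numbers lie in $[0,1]$, as do $|R^t_{ij}|$ and $|L_{it}|$. For an accurate profile,
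\begin{equation}\label{eq:acc}
\big|r^t_{ij}-|R^t_{ij}|\big|\le\eta,\qquad \big|\ell_{it}-|L_{it}|\big|\le\eta .
\end{equation}
Indeed, $r^t_{ii}$ is within $\xi$ of $|R^t_{ii}|$. For $t<i<j$ we have $(R^t_{ij})^2=\Exp X_i\,\Exp X_j-\Exp X_iX_j$, with expectations conditioned on the prefix. By \eqref{eq:step} we have $L_{it}^2=\big||R^{t-1}_{ii}|-|R^t_{ii}|\big|$, since each of these two entries is zero or has sign $\sigma_i$. So every radicand is correct to within $3\xi$, and every square root to within $\sqrt{3\xi}=\eta/2$ before rounding.

\begin{definition}\label{def:system}
The \emph{sign system} of a profile has unknowns $s^t_{ij}\in\{\pm1\}$ for $0\le t<i<j\le n$ and $u_{it}\in\{\pm1\}$ for $1\le t\le i\le n$. We also use the constants $s^t_{ii}=\sigma_i$, and $s^t_{ij}=1$ for $i<j$ with $i\le t$. For each $1\le t\le i\le j\le n$, put
\[
(m_1,m_2,m_3)=(r^{t-1}_{ij},\ r^t_{ij},\ \ell_{it}\ell_{jt}),\qquad
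(c_1,c_2,c_3)=(s^{t-1}_{ij},\ -s^t_{ij},\ -\sigma_tu_{it}u_{jt}).
\]
Let $k^*$ be the first index maximizing $m_k$. The system contains the equation $c_k=-c_{k^*}$ for every $k\ne k^*$ with $m_k>6\eta$.

A sign pattern $s=(s_{ij})_{i<j}$ \emph{fits} the profile if the system has a solution with $s^0=s$.
\end{definition}

Every equation prescribes the value of a product of signs. The sign system is therefore a system of $O(n^3)$ linear equations over $\mathbb{F}_2$.

For a sign pattern $s$, let $\widehat K(s)$ be the symmetric matrix with diagonal entries $a^0_i$ and off-diagonal entries $s_{ij}r^0_{ij}$. It depends on the root table, but not on $x$.

\begin{lemma}[Sign Lemma]\label{lem:sign}
Consider an accurate profile with string $x$.
\begin{enumerate}
\item[(a)] The sign pattern of $K$ fits the profile, where $0$ is given the sign $+1$.
\item[(b)] If $s$ fits the profile, then there are a lower triangular matrix $\widehat L$ with $|\widehat L_{it}|=\ell_{it}$ for $t\le i$, and a symmetric matrix $E$, such that
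\[
\widehat K(s)-\bar I_x=\widehat LJ_x\widehat L\tp+E,\qquad \|E\|_F\le 30n^2\eta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
We use the following claim about one triple.

\begin{claim}\label{cl:three}
Let $y_1+y_2+y_3=0$ be real numbers, and let $m_k\ge0$ satisfy $\big|m_k-|y_k|\big|\le\tau$, with $m_1$ the largest. Call $c\in\{\pm1\}^3$ \emph{admissible} if $c_k=-c_1$ whenever $k\ne1$ and $m_k>3\tau$. If $y_k=c_k|y_k|$ for all $k$, then $c$ is admissible. Every admissible $c$ satisfies $|\sum_kc_km_k|\le15\tau$.
\end{claim}

Apply the claim to the three terms of \eqref{eq:step}, renumbered so that $k^*=1$. By \eqref{eq:acc} we may take $\tau=2\eta$, and the admissible sign vectors are then exactly those allowed by Definition~\ref{def:system}.

For (a), give $s^t_{ij}$ the sign of $R^t_{ij}$ and give $u_{it}$ the sign of $L_{it}$. Then $y_k=c_k|y_k|$ in every triple, so all equations hold.

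For (b), take a solution with $s^0=s$. Define $\widehat L_{it}=u_{it}\ell_{it}$ for $t\le i$, and symmetric matrices $\widehat R^t$ by $\widehat R^t_{ij}=s^t_{ij}r^t_{ij}$ for $i\le j$. The claim gives
\[
\big|\widehat R^{t-1}_{ij}-\widehat R^t_{ij}-\sigma_t\widehat L_{it}\widehat L_{jt}\big|\le30\eta
\]
when $t\le\min(i,j)$, and the left side is zero otherwise. Sum over $t$. Since $\widehat R^0=\widehat K(s)-\bar I_x$ and $\widehat R^n=0$, every entry of $E=\widehat R^0-\widehat LJ_x\widehat L\tp$ is at most $30n\eta$ in magnitude.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:three}]
Suppose $y_j=c_j|y_j|$ for all $j$, and $c_k=c_1$ for some $k\ne1$. Let $l$ be the remaining index. Then $|y_l|=|y_1|+|y_k|$, so $m_1\ge m_l\ge m_1+m_k-3\tau$. Hence $m_k\le3\tau$, which proves the first statement.

The function $m\mapsto2\max_km_k-\sum_km_k$ is a maximum of three linear forms with coefficients $\pm1$, and it vanishes at $(|y_1|,|y_2|,|y_3|)$. Therefore $|m_1-m_2-m_3|\le3\tau$. For admissible $c$, write
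\[
\sum_kc_km_k=c_1(m_1-m_2-m_3)+(c_1+c_2)m_2+(c_1+c_3)m_3 .
\]
Each of the last two terms is at most $6\tau$ in magnitude.
\end{proof}

\section{Properly Learning a DPP}
\label{sec:learn}

Given $0<\epsilon,\delta<1$, let $\eta$ be the largest power of two that is at most $2^{-16}\epsilon^2n^{-7/2}$. Recall that $\xi=\eta^2/12$, and set
\[
\gamma=\frac{\epsilon}{16n},\qquad
m=\Big\lceil\frac{4(n^2+\ln(2/\delta))}{\epsilon}\Big\rceil,\qquad
\beta=\frac{\delta}{2(m+2)n},\qquad
N=\Big\lceil\frac{\ln(2n^2/\beta)}{2\xi^2}\Big\rceil .
\]
To \emph{measure} a prefix means to query it $N$ times and to record the empirical means of $X_i$ and $X_iX_j$ as its table.

\begin{algorithm}[h]
\caption{The Proper Learner for DPPs}
\label{alg:learn}
\begin{algorithmic}[1]
\STATE Measure the empty prefix. Use the result as the root table of every profile below.
\FOR{$b\in\bool$}
\STATE Build the \emph{$b$-greedy profile} as follows, starting from the empty prefix.
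\FOR{$t=1$ to $n$}
\STATE If $t>1$, measure $x^{(t-1)}$.
\STATE If some sample behind the table of $x^{(t-1)}$ has $t$th bit $b$, set $x_t=b$. Otherwise set $x_t=1-b$.
\ENDFOR
\ENDFOR
\STATE Build $m$ independent \emph{random profiles}: draw $x\sim\mu$ and measure $x^{(1)},\dots,x^{(n-1)}$.
\STATE \label{step:solve} Solve the $m+2$ sign systems together over $\mathbb{F}_2$, with $s^0=s$ shared and all other unknowns separate. If there is no solution, output FAIL.
\STATE Let $\widetilde K=(1-\gamma)\widehat K(s)+\gamma I/2$. Output $\widetilde K$ if it is a kernel, and FAIL otherwise.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:learn}
On every distribution $\mu$ on $\bool^n$, Algorithm~\ref{alg:learn} makes $\OhT(n^{17}/\epsilon^9)$ prefix queries, runs in time $\mathrm{poly}(n,1/\epsilon,\log(1/\delta))$, and outputs a kernel or FAIL. If $\mu$ is a DPP, then with probability at least $1-\delta$ it outputs a kernel $\widetilde K$ with $d(\mu,\mu_{\widetilde K})\le\epsilon$.
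\end{theorem}

\subsection{Proof of Theorem~\ref{thm:learn}}

\subsubsection{Sample Complexity and Running Time of Algorithm~\ref{alg:learn}}

The algorithm draws $m$ strings and measures at most $(m+2)n$ prefixes. Since $m=\OhT(n^2/\epsilon)$ and $N=\OhT(\eta^{-4})=\OhT(n^{14}/\epsilon^8)$, it makes $\OhT(n^{17}/\epsilon^9)$ queries. Step~\ref{step:solve} is Gaussian elimination over $\mathbb{F}_2$ on $O(mn^3)$ equations and unknowns. The matrix $\widetilde K$ has rational entries of polynomial length, so the condition $0\preceq\widetilde K\preceq I$ can be checked exactly in polynomial time.

\subsubsection{Correctness of Algorithm~\ref{alg:learn}}

Let $\mu=\mu_K$, and put $\theta=36n^2\eta$. By the choice of $\eta$,
\begin{equation}\label{eq:theta}
\theta\le\frac{\epsilon^2}{1024\,n^{3/2}},\qquad\text{so}\qquad \theta\le\frac\gamma8\quad\text{and}\quad n\gamma+\frac{4\sqrt n\,\theta}{\gamma}\le\frac\epsilon8 .
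\end{equation}
We first show that the two greedy profiles control the spectrum.

\begin{lemma}\label{lem:spectrum}
If both greedy profiles are accurate and $s$ fits both, then $-\theta I\preceq\widehat K(s)\preceq(1+\theta)I$.
\end{lemma}

\begin{proof}
Fix $b$, let $x$ be the string of the $b$-greedy profile, and let $Z=\{t:x_t\ne b\}$. Take $\widehat L$ and $E$ from Lemma~\ref{lem:sign}(b), and write $\widehat L_t$ for the $t$th column of $\widehat L$. Let $A=\widehat K(s)$ if $b=1$, and $A=I-\widehat K(s)$ if $b=0$. In both cases the factorization can be rearranged as
\begin{equation}\label{eq:chol}
A=\sum_{t\notin Z}\widehat L_t\widehat L_t\tp+\sum_{t\in Z}\big(e_te_t\tp-\widehat L_t\widehat L_t\tp\big)+(2b-1)E .
\end{equation}

If $t\in Z$, then all $N$ samples had $t$th bit $x_t$, so accuracy gives $p_t\ge1-\xi$. Thus $L_{tt}\ge1-\eta$, and $|L_{it}|\le\eta$ for $i>t$ by \eqref{eq:column}. By \eqref{eq:acc}, $\widehat L_t=\pm(e_t+v_t)$ for a vector $v_t$ whose entries are at most $2\eta$ in magnitude.

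Let $V$ have columns $v_t$ for $t\in Z$ and zero columns elsewhere. Then $\|V\|\le2n\eta\le1$. The second sum in \eqref{eq:chol} equals $-(V+V\tp+VV\tp)$, which has norm at most $6n\eta$. The first sum is positive semidefinite. Hence $A\succeq-(6n\eta+30n^2\eta)I\succeq-\theta I$.
\end{proof}

The perturbation $E$ in Lemma~\ref{lem:sign} depends on $x$. The next lemma replaces all the perturbed matrices by a single kernel. It uses the fact, also exploited in~\cite{GAJ}, that $K-\bar I_x$ is well conditioned when the spectrum of $K$ stays away from $0$ and $1$.

\begin{lemma}\label{lem:shrink}
Let $A,E$ be real symmetric matrices with $-\theta I\preceq A\preceq(1+\theta)I$ and $\|E\|_F\le\theta$. Then $\widetilde A=(1-\gamma)A+\gamma I/2$ is a kernel, and for every $x$,
\[
\mu_{\widetilde A}(x)\ge e^{-\epsilon/8}\,|P_{A-E}(x)| .
\]
\end{lemma}

\begin{proof}
Put $q=1-\gamma$, $M=2A-I$ and $M'=M-2E$. Then $2\widetilde A-I=qM$, and $\|qM\|\le(1-\gamma)(1+2\theta)\le1-\gamma/2$. So $\widetilde A$ is a kernel. The matrix $B=I+qJ_xM$ satisfies $\|B^{-1}\|\le2/\gamma$, and $\det B=2^n\mu_{\widetilde A}(x)$ by (F1).

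Every complex eigenvalue $\lambda$ of $J_xM'$ has $q|\lambda|^2\le(1-\gamma)(1+4\theta)^2\le e^{8\theta-\gamma}\le1$. Consequently
\[
|1+q\lambda|^2-q|1+\lambda|^2=(1-q)(1-q|\lambda|^2)\ge0 .
\]
Multiplying over the eigenvalues gives
\[
2^n|P_{A-E}(x)|=|\det(I+J_xM')|\le q^{-n/2}|\det(I+qJ_xM')|\le e^{n\gamma}|\det(I+qJ_xM')| .
\]
Next, $I+qJ_xM'=B(I-C)$ with $C=2qB^{-1}J_xE$, and $\|C\|_F\le4\theta/\gamma$. The moduli of the eigenvalues of $C$ sum to at most $\sqrt n\,\|C\|_F$, so $|\det(I-C)|\le\exp(4\sqrt n\,\theta/\gamma)$. The lemma follows from \eqref{eq:theta}.
\end{proof}

We now complete the proof. Each table is computed from fresh samples after its prefix has been chosen. By Hoeffding's inequality it is inaccurate with probability at most $\beta$. So all tables are accurate except with probability $\delta/2$.

Condition on the root table. The $m$ random profiles are then independent and identically distributed. Call a sign pattern \emph{bad} if it fails to fit a random profile with probability more than $\epsilon/4$. The probability that some bad pattern fits all $m$ random profiles is at most $2^{\binom n2}e^{-m\epsilon/4}\le\delta/2$.

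Assume that neither failure occurs. By Lemma~\ref{lem:sign}(a), the sign pattern of $K$ fits all the profiles, so Step~\ref{step:solve} finds a solution $s$. This $s$ is not bad. By Lemmas~\ref{lem:spectrum} and~\ref{lem:shrink}, $\widetilde K$ is a kernel.

Let $\rho=\epsilon/(8n)$. Let $G$ be the set of $\rho$-regular strings $x$ such that $s$ fits some accurate profile with string $x$ and the given root table. A fresh random profile is inaccurate with probability at most $n\beta\le\epsilon/8$. Together with \eqref{eq:regular}, this gives
\[
\mu(G)\ge1-\frac\epsilon4-\frac\epsilon8-\frac\epsilon8=1-\frac\epsilon2 .
\]
Fix $x\in G$ and take $\widehat L$ and $E$ from Lemma~\ref{lem:sign}(b). By \eqref{eq:acc} and regularity,
\[
|P_{\widehat K(s)-E}(x)|=(\det\widehat L)^2=\prod_t\ell_{tt}^2
\ge\prod_tp_t\Big(1-\frac{\eta}{\sqrt\rho}\Big)^2
\ge\Big(1-\frac{2n\eta}{\sqrt\rho}\Big)\mu(x)\ge\Big(1-\frac\epsilon8\Big)\mu(x).
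\]
Lemma~\ref{lem:shrink} now gives $\mu_{\widetilde K}(x)\ge(1-\epsilon/4)\mu(x)$ for every $x\in G$. Therefore
\[
d(\mu,\mu_{\widetilde K})=\sum_x\big(\mu(x)-\mu_{\widetilde K}(x)\big)_+\le\frac\epsilon2+\frac\epsilon4<\epsilon .
\]
Theorem~\ref{thm:learn} follows. \qed

\section{Testing whether a Distribution is a DPP}
\label{sec:test}

Whatever its input, Algorithm~\ref{alg:learn} never outputs a matrix that is not a kernel. It thus suffices to estimate the distance between $\mu$ and the learned DPP. We use the likelihood-ratio estimator of~\cite{CR,BGMV} and evaluate $\mu(x)$ one coordinate at a time, as in~\cite{KMP}. Tables, profiles and their accuracy make sense for any $\mu$, and $r^{t-1}_{tt}$ is always the empirical estimate of $p_t$.

\begin{algorithm}[h]
\caption{The Tester for DPPs}
\label{alg:test}
\begin{algorithmic}[1]
\STATE Run Algorithm~\ref{alg:learn} with accuracy $\epsilon'=\epsilon/4$ and $\delta=1/10$. If it fails, output REJECT. Otherwise let $\nu=\mu_{\widetilde K}$.
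\FOR{$k=1$ to $\lceil100/\epsilon^2\rceil$}
\STATE Draw $x\sim\mu$ and measure $x^{(0)},\dots,x^{(n-1)}$ afresh, with the same $N$ as in Step 1.
\STATE Let $\widehat\mu=\prod_tr^{t-1}_{tt}$. Set $Y_k=(1-\nu(x)/\widehat\mu)_+$, or $Y_k=0$ if $\widehat\mu=0$.
\ENDFOR
\STATE Output ACCEPT if the average of the $Y_k$ is at most $5\epsilon/8$, and REJECT otherwise.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:test}
For every $0<\epsilon<1$, Algorithm~\ref{alg:test} is an $\epsilon$-tester for the class of DPPs on $\bool^n$. It makes $\OhT(n^{17}/\epsilon^9)$ prefix queries and runs in time $\mathrm{poly}(n,1/\epsilon)$ if the loop uses $N'=\OhT(n^4/\epsilon^4)$ of the $N$ samples per prefix, as specified below.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:test}}

\subsubsection{Sample Complexity and Running Time of Algorithm~\ref{alg:test}}

The loop needs much less precision than the learner. Put $\rho=\epsilon'/(8n)$ and $\xi'=\epsilon'\rho/(16n)$, and stop each measurement in the loop after
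\[
N'=\Big\lceil\frac{\ln(16n/\epsilon')}{2\xi'^2}\Big\rceil=\OhT(n^4/\epsilon^4)
\]
samples. The loop then makes $\OhT(n^5/\epsilon^6)$ queries, so Step 1 dominates. By (F1), each value $\nu(x)$ is the determinant of a rational matrix. The running time is therefore polynomial.

\subsubsection{Correctness of Algorithm~\ref{alg:test}}

Condition on $\nu$ and consider one iteration. By \eqref{eq:regular}, $x$ is $\rho$-regular except with probability $\epsilon'/8$. By Hoeffding's inequality, $|r^{t-1}_{tt}-p_t|\le\xi'$ for all $t$ except with probability $\epsilon'/8$. When both events hold, $\widehat\mu=c\,\mu(x)$ with $|c-1|\le2n\xi'/\rho=\epsilon'/8$.

For all $y\ge0$ and $c>0$ we have $|(1-y/c)_+-(1-y)_+|\le|c-1|$. Since $Y_k\in[0,1]$, it follows that
\[
|\Exp Y_k-d(\mu,\nu)|\le3\epsilon'/8<\epsilon/8 .
\]
The $Y_k$ are independent, so their average is within $\epsilon/8$ of its mean except with probability $2e^{-200/64}<1/10$. In that case the average is within $\epsilon/4$ of $d(\mu,\nu)$.

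\medskip
\textsc{Completeness.} If $\mu$ is a DPP, Step 1 returns $\nu$ with $d(\mu,\nu)\le\epsilon/4$ with probability at least $9/10$. So with probability at least $4/5$ the average is at most $\epsilon/2$, and the tester accepts.

\medskip
\textsc{Soundness.} If $\mu$ is $\epsilon$-far from every DPP, then either Step 1 rejects or $d(\mu,\nu)\ge\epsilon$. In the latter case the average is at least $3\epsilon/4$ with probability at least $9/10$, and the tester rejects. \qed

\section{Conclusion}

With prefix queries, DPPs with real symmetric kernels can be tested and properly learned in polynomial time, without any condition on the kernel. For Hermitian kernels, testing is NP-hard even with subcube queries. We leave open the optimal number of queries. Our learner does not give a proper learner from independent samples: the prefixes it queries may have exponentially small probability, so rejection sampling cannot simulate it.

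\appendix

\section{Hardness for Hermitian Kernels}
\label{app:hard}

\begin{theorem}\label{thm:hard}
Fix $0<\epsilon<1$. If the class of Hermitian DPPs has an $\epsilon$-tester that uses subcube queries and runs in time polynomial in the dimension, then $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{theorem}

\begin{proof}
Suppose the tester runs in time $n^c$ in dimension $n\ge2$, for an integer $c\ge1$. Put $k=34c+33$. We use the tester to decide whether a connected simple graph $G$ is $3$-colorable.

\medskip
\textsc{The graph.} Form $G'$ by replacing every edge of $G$ with a path of $2k+1$ edges, and \emph{mark} the middle edge of each path. Let $H$ be the Cartesian product of $G'$ with a cycle of length $k+1$. Its vertices are the pairs $(w,i)$ with $w\in V(G')$ and $i\in\mathbb{Z}_{k+1}$. Its edges join $(w,i)$ to $(w,i+1)$, and $(w,i)$ to $(w',i)$ for each edge $ww'$ of $G'$. Let $h=|V(H)|$. We may assume that $h$ exceeds any given constant, since small instances can be solved directly.

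A \emph{labeling} $z$ assigns a complex number $z_w$ of modulus one to each $w\in V(G')$. Let $A_z$ be the Hermitian matrix obtained from the adjacency matrix of $H$ by putting $z_w$ in position $((w,0),(w,1))$ and $\overline{z_w}$ in the transposed position. With $\omega=e^{2\pi\mathrm{i}/3}$, call $z$ \emph{proper on} $W\subseteq V(G')$ if every edge $ww'$ inside $W$ satisfies
\[
z_w/z_{w'}=1\ \text{ when it is unmarked},\qquad z_w/z_{w'}\in\{\omega,\overline\omega\}\ \text{ when it is marked}.
\]
Thus $G$ is $3$-colorable exactly when some labeling by cube roots of unity is proper on all of $V(G')$. The small principal minors of $A_z$ can be computed without knowing such a labeling.

\begin{claim}\label{cl:local}
Let $S\subseteq V(H)$ with $|S|\le k$, and let $W$ be its projection to $V(G')$. Some labeling is proper on $W$, and all such labelings $z$ give the same value $D(S)=\det(A_z)_S$. This value is an integer, computable in polynomial time.
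\end{claim}

\textsc{The distribution.} Let $\alpha=h^{-2}$ and $\chi_S(x)=\prod_{i\in S}(2x_i-1)$. For $x\in\bool^{V(H)}$ define
\[
\pi(x)=2^{-h}\sum_{|S|\le k}\alpha^{|S|}D(S)\chi_S(x).
\]
We have $D(\emptyset)=1$ and $|D(S)|\le|S|!$. The terms with $|S|=j$ thus contribute at most $\binom hj j!\,\alpha^j\le h^{-j}$ to the sum in absolute value. So $\pi$ is a probability distribution with $2^h\pi(x)\ge3/4$. For comparison, if $K=(I+\alpha B)/2$ is a Hermitian kernel on $V(H)$, then (F1) gives
\begin{equation}\label{eq:fourier}
\mu_K(x)=2^{-h}\det(I+\alpha J_xB)=2^{-h}\sum_S\alpha^{|S|}\det(B_S)\,\chi_S(x).
\end{equation}

\begin{claim}\label{cl:gap}
If $G$ is not $3$-colorable, then for every Hermitian kernel $K$ on $V(H)$ there is a set $S$ with $|S|\le4$ such that
\[
\big|\det K_S-\Pr_{\pi}[X_i=1\text{ for all }i\in S]\big|>h^{-16}.
\]
\end{claim}

We run the tester on $\mu=\pi^{\otimes q}$ with $q=h^{33}$, in dimension $n=h^{34}$. The $\pi$-probability of a subcube that fixes a set $F$ of coordinates to $x_F$ is $2^{-|F|}\sum_{S\subseteq F,\,|S|\le k}\alpha^{|S|}D(S)\chi_S(x)$. It can be computed in time $h^{O(k)}$. By sampling one coordinate at a time, we can answer subcube queries to $\mu$ in polynomial time with exponentially small error.

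\medskip
\textsc{Completeness.} Suppose $G$ is $3$-colorable, and let $z$ be proper on $V(G')$. Since $\|A_z\|\le h$, the matrix $K=(I+\alpha A_z)/2$ is a Hermitian kernel. By Claim~\ref{cl:local}, the expansion \eqref{eq:fourier} agrees with that of $\pi$ on all sets of size at most $k$. Its terms with $|S|=j>k$ again contribute at most $h^{-j}$. Hence $|\mu_K(x)/\pi(x)-1|\le2h^{-k-1}$ for all $x$.

Conditioned on any subcube, $\pi$ and $\mu_K$ are therefore within distance $4h^{-k-1}$. The product $\mu_K^{\otimes q}$ is a Hermitian DPP, with a block diagonal kernel. The runs of the tester on $\mu$ and on $\mu_K^{\otimes q}$ can be coupled to differ with probability at most $n^c\cdot q\cdot4h^{-k-1}=4/h$. So the tester accepts $\mu$ with probability at least $2/3-4/h$.

\medskip
\textsc{Soundness.} Suppose $G$ is not $3$-colorable, and let $\nu$ be any Hermitian DPP in dimension $n$. Its marginal on each of the $q$ blocks is a Hermitian DPP, so Claim~\ref{cl:gap} supplies a set $S_b$ in each block $b$. Choose $q'\ge q/2$ blocks in which the discrepancy has the same sign. Let $Y$ count the chosen blocks in which all coordinates of $S_b$ equal $1$.

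The means of $Y$ under $\mu$ and $\nu$ differ by at least $q'h^{-16}$. Under $\mu$ the summands of $Y$ are independent. Under $\nu$ they have nonpositive covariances, by Fischer's inequality: $\det M_{S\cup T}\le\det M_S\det M_T$ for positive semidefinite $M$ and disjoint $S,T$. So $Y$ has variance at most $q'/4$ under both distributions. Chebyshev's inequality, applied at the midpoint of the two means, gives
\[
d(\mu,\nu)\ge1-\frac{2h^{32}}{q'}\ge1-\frac4h\ge\epsilon .
\]
Hence the tester accepts $\mu$ with probability at most $1/3$.

The two acceptance probabilities are separated by a constant, so $3$-colorability is in BPP.
\end{proof}

\subsection{Proof of Claim~\ref{cl:local}}

Each connected component of $G'[W]$ has at most $k$ vertices. It is therefore a tree with at most one marked edge. So some labeling with values in $\{1,\omega\}$ is proper on $W$. On each component, a proper labeling is unique up to complex conjugation and multiplication by a constant $\zeta$ of modulus one.

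The matrix $(A_z)_S$ is block diagonal, with one block for each component. Conjugating $z$ on a component conjugates its block, and this does not change the determinant, which is real.

For multiplication by $\zeta$, note that some residue $i_0\in\{0,\dots,k\}$ does not occur as a second coordinate in $S$. If $i_0\in\{0,1\}$, the block does not depend on $z$. Otherwise let $U$ be the diagonal matrix with entry $\zeta$ at the vertices $(w,i)$ with $1\le i<i_0$, and entry $1$ elsewhere. Multiplying $z$ by $\zeta$ replaces the block $M$ by $U^*MU$, which has the same determinant.

Finally, a labeling with values in $\{1,\omega\}$ lets us compute $D(S)$ exactly, and shows that $D(S)\in\mathbb{Z}[\omega]\cap\mathbb{R}=\mathbb{Z}$. \qed

\subsection{Proof of Claim~\ref{cl:gap}}

Suppose that $K=(I+\alpha B)/2$ has discrepancy at most $h^{-16}$ on every set of size at most $4$. We construct a $3$-coloring. All constants in $O(\cdot)$ below are absolute.

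The expectation of $\chi_S$ is $\alpha^{|S|}\det B_S$ under $\mu_K$, by \eqref{eq:fourier}, and it is $\alpha^{|S|}D(S)$ under $\pi$. As a polynomial in $x$, the function $\chi_S$ has coefficients of total magnitude $3^{|S|}$. Therefore
\[
|\det B_S-D(S)|\le81h^{-16}\alpha^{-4}=81h^{-8}\qquad(|S|\le4).
\]
Now $D(\{i\})=0$, and $D(\{i,j\})$ is $-1$ on the edges of $H$ and $0$ on other pairs. So $B$ is entrywise within $O(h^{-4})$ of a Hermitian matrix $B'$ whose entries have modulus one on the edges of $H$ and vanish elsewhere. It follows that $|\det B'_S-D(S)|=O(h^{-4})$ for $|S|=4$.

For an edge $ww'$ of $G'$ and a residue $i$, the vertices $(w,i),(w,i+1),(w',i+1),(w',i)$ form an induced $4$-cycle $Q_i$. Let $\phi_i$ be the product of the entries of $B'$ around $Q_i$, in this order. Expanding the determinant gives $\det B'_{Q_i}=2-2\operatorname{Re}\phi_i$. The same formula for $A_z$ shows that $D(Q_i)=3$ if $ww'$ is marked and $i=0$, and that $D(Q_i)=0$ otherwise. Since $|\phi_i|=1$, the number $\phi_i$ is within $O(h^{-2})$ of $\{\omega,\overline\omega\}$ in the first case, and of $1$ in the second.

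Define $z_w=\prod_iB'_{(w,i),(w,i+1)}$. In the product $\prod_i\phi_i$, the entries between the cycles of $w$ and $w'$ cancel, which leaves $z_w/z_{w'}$. So this ratio is within $O((k+1)h^{-2})$ of $\{\omega,\overline\omega\}$ on marked edges, and of $1$ on unmarked edges.

Rescale $z$ so that it equals $1$ at some vertex. The graph $G'$ is connected and has $h/(k+1)$ vertices. Multiplying ratios along paths shows that every $z_w$ is within $O(1/h)$ of a cube root of unity. For large $h$, rounding each $z_w$ to that root gives a labeling that is proper on $V(G')$. Hence $G$ is $3$-colorable. \qed

\end{document}
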